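\documentclass[aps,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{Diffusion of Disturbances and Size-Independent Stability of Disordered AC Electricity Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study disturbances of the synchronous state under the full nonlinear swing equations, with node-dependent inertia and damping and an arbitrary distribution of power and line capacities. We assume uniform bounds on these parameters and a growth condition on the grid, which allows $\exp(n^\zeta)$ nodes within distance $n$ of any node, for any $\zeta<1$. We prove that disturbances of small amplitude stay small forever, even if all nodes are perturbed at once, with a threshold that is independent of the grid size. In every grid of polynomial growth their frequency deviations decay at least as fast as $\sqrt{\ln t}/t$. A local disturbance follows the diffusion equation of the grid, and if it injects net energy it never decays exponentially. In disordered lattices it approaches a Gaussian whose diffusion constant is independent of inertia, even when all eigenmodes are Anderson localized. On trees with exponential growth and weak damping, size-independent stability fails.
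\end{abstract}

\maketitle

An electricity grid is operated near a synchronous state and is perturbed at many places. Its stability depends on how long a local disturbance survives, and on whether many small disturbances can combine into a large one. Kettemann \cite{kettemann} addressed both questions with the linearized swing equations. He found that a local disturbance in a periodic grid spreads diffusively and decays as a power of time. For disordered grids he argued that Anderson localization \cite{anderson} makes the decay exponential, see also Ref.~\cite{torres}. He concluded that localization is desirable, because slowly decaying disturbances might accumulate and destabilize the grid. Numerical work has since found power-law decay also in square grids with random power distribution and in a model of the German grid, though not on Cayley trees \cite{tamrakar}, and has stressed the role of slow network modes \cite{pagnier}.

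The rigorous results known to us leave both questions open. Lyapunov methods \cite{vu} control disturbances of small total energy, so the certified amplitude per node shrinks as more nodes are perturbed. Without inertia the equations obey a maximum principle, and singular perturbation theory reaches small inertia \cite{dorfler}. Also without inertia, Bramburger \cite{bramburger} proved algebraic decay of small summable perturbations on graphs with Gaussian heat kernel bounds. With inertia, waves can focus and the maximum principle is lost. The approach of linear damped waves to diffusion is understood in Hilbert spaces \cite{radu,taylor}, and in Banach spaces where a resolvent bound of Hilbert space type is assumed \cite{krol}. Nonlinear stability against bounded, extended perturbations is known for periodic wave trains \cite{derijk}, where Bloch theory applies.

In this article we answer both questions for small disturbances of the nonlinear equations. We need no periodicity, no small inertia, no common ratio of damping to inertia and no heat kernel bounds. We first show that the growth of the grid limits the entropy of a random walk on it, and that this makes time derivatives decay. Next we derive a stability bound for the largest phase deviation that is uniform in the grid size. We then show that local disturbances diffuse whether or not the eigenmodes are localized. Finally we show that a restriction on growth is necessary. We borrow the use of entropy from Refs.~\cite{nash,bdky} and the idea for our space-time norm from Koch and Tataru \cite{koch}.

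\medskip
{\it Steady state and phase dynamics.---}
The grid is a connected graph, finite or infinite, whose lines $ij$ have power capacities $K_{ij}=K_{ji}>0$. Sums over $j$ below run over the neighbors of $i$. Let $\theta^0_i$ be a steady state for the powers $P_i$, so that $P_i=\sum_jK_{ij}\sin\theta_{ij}$ with $\theta_{ij}=\theta^0_i-\theta^0_j$. The phase deviations $\alpha_i$ obey
\begin{equation}\label{swing}
m_i\ddot\alpha_i+\gamma_i\dot\alpha_i=-\sum_jf_{ij}(\alpha_i-\alpha_j),\qquad
f_{ij}(s)=K_{ij}[\sin(\theta_{ij}+s)-\sin\theta_{ij}].
\end{equation}
Ref.~\cite{kettemann} has $m_i=J\omega$ and $\gamma_i=2\Gamma J\omega$ at all nodes. We put $k_{ij}=K_{ij}\cos\theta_{ij}$ and assume, with fixed positive bounds,
\begin{equation}\label{bounds}
\gamma_-\le\gamma_i\le\gamma_+,\qquad m_i\in\{0\}\cup[m_-,m_+],\qquad k_-\le k_{ij}\le K_{ij}\le K_+ .
\end{equation}
Thus every line keeps a margin from its capacity limit. Loads without inertia \cite{bergen} are allowed.

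Let $\tau$ denote multiplication by $\tau_i=m_i/\gamma_i$, and define
\[
(Lu)_i=\frac1{\gamma_i}\sum_jk_{ij}(u_i-u_j),\qquad
|\nabla u|_i^2=\frac1{\gamma_i}\sum_jk_{ij}(u_i-u_j)^2 .
\]
Then $L(u^2)=2uLu-|\nabla u|^2$, and Eq.~(\ref{swing}) reads
\begin{equation}\label{main}
\tau\ddot\alpha+\dot\alpha+L\alpha=\cN,\qquad
\cN_i=-\frac1{\gamma_i}\sum_j[f_{ij}(\alpha_i-\alpha_j)-k_{ij}(\alpha_i-\alpha_j)].
\end{equation}
For the frequency deviation we write $\nu=\dot\alpha$. Taylor's formula gives, at every node,
\begin{equation}\label{nonlin}
|\cN|\le C|\nabla\alpha|^2,\qquad|\dot\cN|\le C|\nabla\alpha||\nabla\nu|,\qquad
|\ddot\cN|\le C(|\nabla\alpha||\nabla\dot\nu|+|\nabla\nu|^2).
\end{equation}
The state $x$ consists of all $\alpha_i$ and of the $\nu_i$ at nodes with $m_i>0$. We write $\|\cdot\|=\|\cdot\|_\infty$ for the maximum norm and its operator norm, and $\|u\|_p^p=\sum_i\gamma_i|u_i|^p$ for $p=1,2$. The vector field of Eq.~(\ref{swing}) is Lipschitz in each of these norms, so solutions exist for all times. The diffusion propagator $U_s=e^{-sL}$ is the transition matrix of a random walk. It is symmetric with respect to the weights $\gamma_i$.

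\medskip
{\it Grid topology.---}
Let $d_{ij}$ be the number of lines on a shortest path from $i$ to $j$. Suppose that at most $V(n)$ nodes lie within distance $n$ of any node, with $V$ nondecreasing. Define
\[
W(\lambda)=\sum_{n\ge0}V(n)e^{-\lambda n},\qquad
h(s)=1+\inf_{0<\lambda\le1}[\lambda^2s+\ln W(\lambda)],\qquad
r(t)=\frac{\sqrt{h(1+t)}}{1+t}.
\]
Our only assumption on the topology is
\begin{equation}\label{growth}
\int_0^\infty r(t)^2\,dt<\infty .
\end{equation}
For polynomial growth, $V(n)=O(n^d)$, the choice $\lambda=s^{-1/2}$ gives $h(s)=O(\ln s)$. This covers every grid laid out in the plane with bounded line lengths and a bounded density of nodes. For $\ln V(n)=O(n^\zeta)$ with $\zeta<1$, one has $\ln W(\lambda)=O(\lambda^{-\zeta/(1-\zeta)})$ and $h(s)=O(s^{\zeta/(2-\zeta)})$, so Eq.~(\ref{growth}) holds as well.

The function $h$ is concave and nondecreasing. Hence $r$ decreases and $r(t/4)\le4r(t)$. Eq.~(\ref{growth}) then implies $t\,r(t)^2\to0$, that is, $h(s)/s\to0$. In particular $W(\lambda)$ is finite for every $\lambda>0$. We also need
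\[
\rho(t)=r(t)+\int_0^tr(s)r(t-s)\,ds .
\]
It tends to zero, because the convolution of two square integrable functions does. For polynomial growth, $r=O(\sqrt{\ln t}/t)$ and $\rho=O(\ln^2t/t)$. Throughout, constants $C$ depend only on $V$ and on the bounds (\ref{bounds}), unless stated otherwise.

\medskip
{\it Dynamics of disturbances.---}
Our main result is the following.

{\bf Theorem 1.} {\it There are $\epsilon_0>0$ and $C$, depending only on $V$ and the bounds (\ref{bounds}), with the following property. On every grid that satisfies Eqs.~(\ref{bounds}) and (\ref{growth}), every solution of Eq.~(\ref{swing}) with $\epsilon=\|x(0)\|\le\epsilon_0$ obeys, for all $t\ge0$,
\begin{equation}\label{stab}
\|\alpha(t)\|\le C\epsilon,\qquad\|\dot\alpha(t)\|\le C\epsilon\,r(t).
\end{equation}
Moreover, with $v_0=\alpha(0)+\tau\dot\alpha(0)$,
\begin{equation}\label{follow}
\|\alpha(t)-U_tv_0\|_p\le C[\epsilon+\rho(t)]\,\|x(0)\|_p,\qquad p=1,\infty .
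\end{equation}}

The disturbance may occupy all nodes, with any pattern of signs, and its total energy may be arbitrarily large. For polynomial growth the rate in Eq.~(\ref{stab}) is optimal up to the factor $\sqrt{\ln t}$. Indeed, in a periodic lattice a plane wave of wave number $\kappa\sim t^{-1/2}$ has a frequency deviation of order $\epsilon\kappa^2e^{-D\kappa^2t}\sim\epsilon/t$.

It suffices to prove the theorem for finite grids. Eq.~(\ref{swing}) makes sense on any subgraph, and our assumptions pass to subgraphs. If an infinite grid is exhausted by balls, the solutions and the propagators $U_t$ converge node by node. The reason is that the Picard iterates converge uniformly in the size of the ball, and each of them depends only on a bounded neighborhood of the node. The next three sections therefore treat finite grids.

\medskip
{\it Diffusion on the grid.---}
Let $\Lambda\le C$ bound the diagonal of $L$. Entrywise, $U_s\ge e^{-\Lambda s}[1+s(\Lambda-L)]$. Hence
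\begin{equation}\label{local}
U_s(i,i)\ge1/C\quad(s\le1),\qquad|\nabla u|+|Lu|\le CU_1|u|,\qquad U_s\le CU_{s+1}.
\end{equation}

{\bf Lemma 1.} {\it At every node $i$, for all $s\ge0$ and all real functions $u(\sigma)$ and $g$ on the grid,
\begin{align}
\int_0^s|U_\sigma Lu(\sigma)|\,d\sigma&\le C\Big(h(s)\int_0^sU_\sigma|\nabla u(\sigma)|^2d\sigma\Big)^{1/2},\label{ent1}\\
\textstyle\sum_lU_s(i,l)\,d_{il}&\le C\sqrt{s\,h(s)},\label{ent2}\\
|LU_sg|&\le C\,r(s)\,(U_{s+1}g^2)^{1/2}.\label{ent3}
\end{align}}

{\it Proof.} Put $\pi_l(s)=U_s(i,l)$ and $p_l=\pi_l/\gamma_l$, so that $\dot p=-Lp$. The entropy $S(s)=-\sum_l\pi_l\ln(\gamma_ip_l)$ has $S(0)=0$. Since the logarithmic mean is at most the arithmetic mean,
\[
\dot S=\sum_{{\rm lines}\ jl}k_{jl}(p_j-p_l)\ln\frac{p_j}{p_l}\ge2\sum_{{\rm lines}\ jl}k_{jl}\frac{(p_j-p_l)^2}{p_j+p_l}.
\]
Summation by parts gives $(U_sLu)_i=\sum_{\rm lines}k_{jl}(p_j-p_l)(u_j-u_l)$. By the Cauchy--Schwarz inequality, $(U_sLu)_i^2\le\frac12\dot S\,(U_s|\nabla u|^2)_i$. A second use of that inequality, in time, gives Eq.~(\ref{ent1}) with $S$ in place of $h$.

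Apply this to $u_l=d_{il}$, for which $|\nabla u|\le C$. The mean distance $\bar d=\sum_l\pi_ld_{il}=-\int_0^s(U_\sigma Lu)_i\,d\sigma$ then satisfies $\bar d\le C\sqrt{sS}$. On the other hand, Jensen's inequality gives $-\sum_l\pi_l\ln\pi_l\le\lambda\bar d+\ln\sum_le^{-\lambda d_{il}}$. Therefore $S\le C\lambda\sqrt{sS}+\ln W(\lambda)+C$ for every $\lambda$, and so $S\le Ch(s)$. This proves Eqs.~(\ref{ent1}) and (\ref{ent2}).

Now take $u(\sigma)=U_{s-\sigma}g$. Then $U_\sigma Lu(\sigma)=LU_sg$ for all $\sigma$. The standard interpolation identity \cite{bgl} $\partial_\sigma U_\sigma u(\sigma)^2=U_\sigma|\nabla u(\sigma)|^2$ shows that $\int_0^sU_\sigma|\nabla u|^2d\sigma\le U_sg^2$. Thus Eq.~(\ref{ent1}) yields $s|LU_sg|\le C(h(s)U_sg^2)^{1/2}$. With Eq.~(\ref{local}), this is Eq.~(\ref{ent3}) for $s\ge1$. For $s\le1$, Eq.~(\ref{local}) gives $|LU_sg|\le CU_{s+1}|g|$, and $r(s)\ge1/2$. $\square$

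In particular, $\|LU_s\|\le Cr(s)$ and $\|L^2U_s\|\le Cr(s)^2$. The second bound is integrable by Eq.~(\ref{growth}).

\medskip
{\it Decay of fast oscillations.---}
Write the linearized equation $\tau\ddot u+\dot u+Lu=0$ as $\dot x=Ax$. We have $\|A\|\le R/2$ for a constant $R$. High time derivatives of its solutions decay rapidly in the maximum norm.

{\bf Lemma 2.} {\it For all $s\ge0$, $\|A^7e^{sA}\|\le C(1+s)^{-3}$.}

{\it Proof.} Let $Q(z)=\tau z^2+z+L$. The equation $(z-A)x=(f,f')$ is solved by $u=Q(z)^{-1}[(\tau z+1)f+\tau f']$, with velocity component $zu-f$. We claim that
\begin{equation}\label{res}
\|Q(z)^{-1}\|\le C|z|^{-2}\qquad\text{for }{\rm Re}\,z\ge0,\ 0<|z|\le R .
\end{equation}
Integrate $(z+L)^{-1}=\int_0^\infty e^{-zs}U_s\,ds$ by parts twice, and use $L=\int_0^\infty L^2U_s\,ds$. This gives
\[
z^2(z+L)^{-1}=z+\int_0^\infty(e^{-zs}-1)L^2U_s\,ds ,
\]
which extends by continuity to imaginary $z\ne0$. The norm of the right side is at most $|z|+C\int_0^\infty\min(2,|z|s)\,r(s)^2ds$, and this tends to zero with $z$. Since $Q=[1+\tau z^2(z+L)^{-1}](z+L)$, a Neumann series proves Eq.~(\ref{res}) for $|z|\le z_0$, with a constant $z_0>0$.

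For $|z|\ge z_0$ we use the argument of Combes and Thomas \cite{combes}. In the scalar product with weights $\gamma_i$ we have ${\rm Re}\,\bar z\langle u,Qu\rangle\ge|z|^2\|u\|_2^2$, so $\|Q^{-1}\|_2\le1/z_0$. Fix a node $l$. Conjugating $Q$ by the diagonal matrix with entries $e^{\lambda d_{il}}$ changes it by at most $C\lambda$ in the norm $\|\cdot\|_2$, for $\lambda\le1$. Choose $\lambda$ with $C\lambda\le z_0/2$. Then $|Q^{-1}(i,l)|\le Ce^{-\lambda d_{il}}$, and $\|Q^{-1}\|\le CW(\lambda)$. This completes the proof of Eq.~(\ref{res}).

Hence $\|(z-A)^{-1}\|\le C\xi^{-2}$ at $z=i\xi$, $0<|\xi|\le R$. By a Neumann series the same bound, doubled, holds between this segment and the parabola $z=i\xi-c\xi^2$, for a constant $c>0$. Close the parabola by a circular arc about the origin in ${\rm Re}\,z\le-cR^2$. The resulting contour encloses all nonzero eigenvalues of $A$, and $z^7(z-A)^{-1}$ is regular at $z=0$. So
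\[
\|A^7e^{sA}\|=\Big\|\oint z^7e^{zs}(z-A)^{-1}\frac{dz}{2\pi i}\Big\|\le C\int_0^R\xi^5e^{-c\xi^2s}d\xi+Ce^{-cR^2s}\le C(1+s)^{-3}.\quad\square
\]

\medskip
{\it Stability.---}
Phase differences need not decay uniformly over the grid, since they can persist at a bottleneck. We therefore measure them along the random walk. For a time interval $I=[t_0,t_1]$ define the norm
\[
[g]_I=\sup_{T\in I}\Big\|\int_{t_0}^TU_{T-t}\,g(t)^2\,dt\Big\|^{1/2},
\]
and write $[\nabla u]_I$ for the norm of $|\nabla u|$. It increases with $|g|$ and with $I$. It is unchanged when $g$ and $I$ are shifted together, and it is subadditive when $I$ is split. By Jensen's inequality and Eq.~(\ref{local}),
\begin{equation}\label{norm1}
[g]_I^2\le\int_I\|g\|^2dt,\qquad[U_sg]_I\le[g]_I,\qquad[\nabla g]_I\le C[g]_I .
\end{equation}
If $|I|\ge2w\ge2$ and $0<k<n\le7$, then also
\begin{equation}\label{norm2}
[\partial_t^kg]_I\le C\big(w^{-k}[g]_I+w^{n-k}[\partial_t^ng]_I\big),\qquad
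\sup_I\|g\|\le C([g]_I+[\dot g]_I).
\end{equation}
For the first bound, use at each node the elementary estimate
\[
|\partial_t^kg(t)|\le\frac Cw\int_0^w\big(w^{-k}|g(t\pm s)|+w^{n-k}|\partial_t^ng(t\pm s)|\big)ds .
\]
Take the upper sign in the first half of $I$ and the lower sign in the second, and apply Minkowski's inequality. The second bound is Sobolev's inequality on unit time intervals, combined with $U_s(i,i)\ge1/C$.

Now let $u$ solve $\tau\ddot u+\dot u+Lu=g$ on $I$, and put $v=u+\tau\dot u$. Differentiating $U_{T-t}v(t)$ with respect to $t$ gives
\begin{equation}\label{duhamel}
v(T)-U_{T-t_0}v(t_0)=\int_{t_0}^TU_{T-t}\,g\,dt+\int_{t_0}^TLU_{T-t}\,\tau\dot u\,dt .
\end{equation}
Let $G=\sup_{T\in I}\|\int_{t_0}^TU_{T-t}|g|\,dt\|$. Eqs.~(\ref{ent3}) and (\ref{growth}) and the Cauchy--Schwarz inequality bound the last integral by $C[\dot u]_I$. Thus
\begin{equation}\label{est1}
\|v(T)-U_{T-t}v(t)\|\le G+C[\dot u]_I\qquad(t_0\le t\le T\le t_1).
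\end{equation}
The function $u^2$ solves the same equation with source $2ug+2\tau\dot u^2-|\nabla u|^2$. Apply Eq.~(\ref{duhamel}) to it and solve for the last term of the source. With $\bar u=\sup_I(\|u\|+\|\dot u\|)$ we get $[\nabla u]_I^2\le C(\bar u^2+\bar uG+[\dot u]_I^2+\bar u[\dot u]_I)$, that is,
\begin{equation}\label{est2}
[\nabla u]_I\le C(\bar u+G+[\dot u]_I).
\end{equation}

{\it Proof of Eq.~(\ref{stab}).} Let $y=\dot x$ and $b(t)=\|y(t)\|$. Gronwall's inequality gives $b(t)\le Ce^{Ct}\epsilon$. For $T_*\ge0$ put
\[
\bar\alpha=\sup_{t\le T_*}\|\alpha(t)\|,\qquad B=\sup_{t\le T_*}\frac{b(t)}{r(t)},\qquad Y_0=[\nabla\alpha]_{[0,T_*]},\qquad X=\bar\alpha+B+Y_0 .
\]
We show that there are constants $\delta>0$ and $C_*$ such that $X\le\delta$ implies $X\le C_*\epsilon$. The quantity $X$ is continuous in $T_*$ and is $O(\epsilon)$ at $T_*=0$. For small $\epsilon_0$ it then follows that $X\le C_*\epsilon$ for all $T_*$, which contains Eq.~(\ref{stab}).

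So assume $X\le\delta$. In the first three steps we fix a large time $T\le T_*$ and set
\[
I=[T/2,T],\qquad\bar b=\sup_{[T/4,T]}b,\qquad Y=[\nabla\nu]_I,\qquad Z_k=[\partial_t^k\nu]_I .
\]
Note that $\bar b\le4Br(T)$, and hence $\sqrt T\,\bar b\le C\delta$.

{\it 1. High derivatives.} We have $\dot y=A(t)y$, where $A(t)$ is the matrix $A$ with $k_{ij}$ replaced by $K_{ij}\cos(\theta_{ij}+\alpha_i-\alpha_j)$. For small $\delta$ these couplings are at least $k_-/2$, so Lemma 2 applies to each $A(t)$. Repeated differentiation shows that the time derivatives of $y$ and $A$ up to order seven are $O(b)$, and that $\partial_t^7y=A(t)^7y+O(b^2)$. Freezing the coefficients at time $t$, we can write
\[
y(t)=e^{tA(t)/2}y(t/2)+\int_0^{t/2}e^{sA(t)}[A(t-s)-A(t)]\,y(t-s)\,ds .
\]
For $t\in I$ the square bracket has norm at most $Cs\bar b$. Multiply by $A(t)^7$ and use Lemma 2. This gives $\|\partial_t^7\nu\|\le C\bar b\,(\bar b+T^{-3})$ on $I$, and by Eq.~(\ref{norm1}),
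\begin{equation}\label{z7}
Z_7\le C\bar b\,(\delta+T^{-5/2}).
\end{equation}

{\it 2. The first derivative of the frequency.} The function $u=\nu$ has source $g=\dot\cN$. Eqs.~(\ref{nonlin}) and (\ref{norm1}) give
\[
G\le CY_0Y\le C\delta Y,\qquad[\dot\cN]_I+[\ddot\cN]_I\le C\delta(Y+Z_1).
\]
For small $\delta$, Eq.~(\ref{est2}) therefore yields
\begin{equation}\label{Y}
Y\le C(\bar b+Z_1).
\end{equation}
To bound $Z_1$ we insert the equation for $\nu$ and its time derivative into $\dot\nu=U_s\dot\nu+\int_0^sU_\sigma L\dot\nu\,d\sigma$. At any fixed time this gives
\[
\dot\nu=-U_sL\nu+U_s(\dot\cN-\tau\ddot\nu)+\int_0^sU_\sigma(\ddot\cN-\ddot\nu-\tau\partial_t^3\nu)\,d\sigma .
\]
Average over $s\in[0,w]$, with $w\ge1$. By Eq.~(\ref{ent1}), the square of the averaged first term is at most $Ch(w)w^{-2}\int_0^wU_s|\nabla\nu|^2ds$. Hence
\[
Z_1\le C\sqrt{h(w)/w}\;Y+Cw\,[Z_2+Z_3+\delta(Y+Z_1)].
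\]
Apply Eq.~(\ref{norm2}) to $g=\dot\nu$ with $n=6$ and a window equal to a large multiple of $w$. For $T$ large compared with $w$, this gives $Cw(Z_2+Z_3)\le Z_1/2+C_wZ_7$, where $C_w$ also depends on $w$. With Eqs.~(\ref{z7}) and (\ref{Y}) we arrive at
\[
Z_1\le\big[C\sqrt{h(w)/w}+C_w(\delta+T^{-5/2})\big](\bar b+Z_1).
\]
Let $\eta\in(0,1)$ be given. Since $h(w)/w\to0$, we can choose first $w$, and then $\delta\le\eta$ and $T_0$, such that $Z_1+Z_7\le\eta\bar b$ for $T\ge T_0$. Eq.~(\ref{norm2}) with $w=1$ then gives $Z_2\le C\eta\bar b$. Together with Eq.~(\ref{Y}) we obtain
\begin{equation}\label{small}
G+Z_1+\sup_I\|\dot\nu\|\le C\eta\,\bar b ,
\end{equation}
with $C$ independent of $\eta$.

{\it 3. Decay of the frequency.} For $u=\nu$, Eq.~(\ref{main}) says that $v=\nu+\tau\dot\nu=\cN-L\alpha$. Average Eq.~(\ref{est1}) over $t\in I$ and use Eq.~(\ref{small}):
\[
\|v(T)\|\le\frac2T\Big\|\int_IU_{T-t}(\cN-L\alpha)\,dt\Big\|+C\eta\bar b
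\le\frac CT\big(Y_0^2+\sqrt{h(T)}\,Y_0\big)+C\eta\bar b .
\]
The second inequality follows from Eqs.~(\ref{nonlin}) and (\ref{ent1}). Since $b\le\|v\|+C\|\dot\nu\|$, we have $b(T)\le C_1r(T)Y_0+C_1\eta\bar b$, with $C_1\ge1$ independent of $\eta$. Now fix $\eta=1/(8C_1)$. Then $b(T)/r(T)\le C_1Y_0+B/2$ for $T_0\le T\le T_*$. Gronwall's bound covers $T\le T_0$, so
\begin{equation}\label{B}
B\le2C_1Y_0+C\epsilon .
\end{equation}

{\it 4. The phases.} Take $u=\alpha$ on $[0,T_*]$, where $G\le CY_0^2\le C\delta Y_0$. Let $Z=[\nu]_{[0,T_*]}+\sup_{[0,T_*]}b$. Eqs.~(\ref{est1}) and (\ref{est2}) give $\bar\alpha\le C(\epsilon+\delta Y_0+Z)$ and $Y_0\le C(\bar\alpha+\delta Y_0+Z)$. For small $\delta$, therefore,
\[
\bar\alpha+Y_0\le C(\epsilon+Z).
\]
For any $T_1$, use Gronwall's bound before $T_1$ and $b\le Br$ after it. By Eq.~(\ref{norm1}),
\[
Z\le C_{T_1}\epsilon+B\Big[r(T_1)+\Big(\int_{T_1}^\infty r^2dt\Big)^{1/2}\Big].
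\]
By Eq.~(\ref{growth}) the square bracket is arbitrarily small for large $T_1$. Inserting Eq.~(\ref{B}) and fixing $T_1$, we can absorb the term in $Y_0$. This gives $\bar\alpha+Y_0\le C\epsilon$, and then $B\le C\epsilon$. $\square$

Eq.~(\ref{follow}) for $p=\infty$ now follows from Eq.~(\ref{duhamel}) with $u=\alpha$. The first integral there is at most $CY_0^2\le C\epsilon^2$. The second integral and the term $\tau\nu$ are at most $C\epsilon\rho(t)$, by Eqs.~(\ref{ent3}) and (\ref{stab}).

\medskip
{\it Propagation of local disturbances.---}
We next prove Eq.~(\ref{follow}) for $p=1$, on finite and infinite grids alike. Let $\Phi_t$ be the linear response matrix, whose Laplace transform is $Q(z)^{-1}$. Then $\Phi_tf$ solves the linearized equation with $u(0)=f$ at nodes without inertia, and with $u(0)=0$, $\tau\dot u(0)=f$ at the others. Dividing the estimates just proved by $\epsilon$ and letting $\epsilon\to0$ gives
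\begin{equation}\label{linear}
\|\Phi_t\|\le C,\qquad\|\dot\Phi_t\|\le Cr(t),\qquad\|\Phi_t-U_t\|\le C\rho(t).
\end{equation}
These matrices are symmetric with respect to the weights $\gamma_i$, because $Q(z)$ is. Hence the same bounds hold in the norm $\|\cdot\|_1$. The solution of Eq.~(\ref{main}) satisfies
\begin{equation}\label{rep}
\alpha(t)=\Phi_tv_0+\dot\Phi_t\,\tau\alpha(0)+\int_0^t\Phi_{t-s}\,\cN(s)\,ds .
\end{equation}
To control the last term, consider the energy $E=\frac12\sum_im_i\nu_i^2+\sum_{\rm lines}\int_0^{\alpha_i-\alpha_j}f_{ij}(s)\,ds$. Eq.~(\ref{swing}) gives
\[
\dot E=-\|\nu\|_2^2,\qquad
\frac d{dt}\sum_i\Big(\frac{\gamma_i}2\alpha_i^2+m_i\alpha_i\nu_i\Big)=\sum_im_i\nu_i^2-\sum_{\rm lines}(\alpha_i-\alpha_j)f_{ij}(\alpha_i-\alpha_j).
\]
By Eq.~(\ref{stab}), for small $\epsilon_0$, all phase differences stay in the range where $sf_{ij}(s)\ge k_-s^2/2$. So $0\le E\le E(0)$ and $\int_0^\infty\|\nu\|_2^2dt\le E(0)$. Also, the sum differentiated in the second identity is at least $-CE(0)$. Integrating that identity and using Eq.~(\ref{nonlin}), we find
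\begin{equation}\label{Nint}
\int_0^\infty\|\cN\|_1\,dt\le C\|x(0)\|_2^2\le C\epsilon\,\|x(0)\|_1 .
\end{equation}
Eqs.~(\ref{linear})--(\ref{Nint}) give Eq.~(\ref{follow}) for $p=1$. This completes the proof of Theorem 1.

Call a disturbance {\it local} if $\|x(0)\|_1<\infty$. Since $\sum_i\gamma_i\cN_i=0$, the quantity
\[
M=\sum_i(\gamma_i\alpha_i+m_i\dot\alpha_i)
\]
is conserved. If the disturbance was created by a pulse of power $\delta P_i(t)$, then $M=\sum_i\int\delta P_i\,dt$ is the net injected energy.

{\bf Theorem 2.} {\it For a local disturbance in Theorem 1, let $\mu=v_0+\int_0^\infty\cN dt$. Then $\sum_i\gamma_i\mu_i=M$ and
\begin{equation}\label{scatter}
\|\alpha(t)-U_t\mu\|_1\to0\qquad(t\to\infty).
\end{equation}
If $M\ne0$, there is a constant $C'$, depending on the disturbance, such that for all large $t$
\begin{equation}\label{lower}
\|\alpha(t)\|\ge\frac{|M|}{2\gamma_+\,V\big(C'\sqrt{t\,h(t)}\big)} .
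\end{equation}}

{\it Proof.} In the norm $\|\cdot\|_1$, the matrix $\Phi_{t-s}-U_t$ is bounded. For fixed $s$ its norm is at most $C\rho(t-s)+Csr(t-s)$, which tends to zero. So Eq.~(\ref{scatter}) follows from Eqs.~(\ref{linear})--(\ref{Nint}) by dominated convergence.

Choose a ball that carries all but $|M|/8$ of $\|\mu\|_1$. We have $\gamma_l(U_t\mu)_l=\sum_i\gamma_i\mu_iU_t(i,l)$. By Eq.~(\ref{ent2}) and Markov's inequality, for large $C'$ and $t$, at most $|M|/4$ of $\|U_t\mu\|_1$ lies outside the concentric ball of radius $C'\sqrt{th(t)}$. By Eq.~(\ref{scatter}), the sum of $\gamma_l\alpha_l$ over that ball eventually has modulus at least $|M|/2$. $\square$

The right side of Eq.~(\ref{lower}) is $e^{-o(t)}$, so exponential decay is impossible. For $V(n)=O(n^d)$ it is at least of order $(t\ln t)^{-d/2}$. For a phase shift at a single node, the initial condition of Ref.~\cite{kettemann}, one has $\|x(0)\|_1=|M|$. We can then use Eq.~(\ref{follow}) in place of Eq.~(\ref{scatter}). For small $\epsilon_0$, both $C'$ and the time from which Eq.~(\ref{lower}) holds are then independent of the grid.

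On a finite grid every disturbance is local, and Eq.~(\ref{scatter}) shows that $\alpha$ converges to the uniform shift $M/\sum_i\gamma_i$. The basin of attraction of the synchronous state thus contains all disturbances with $\|x(0)\|\le\epsilon_0$, whatever the size of the grid.

\medskip
{\it Localization and diffusion in disordered lattices.---}
Let the grid be the lattice $\mathbb Z^d$, with unit line length. Let $K_{ij}$, $\theta_{ij}$, $m_i$ and $\gamma_i$ be jointly stationary and ergodic random fields that obey Eq.~(\ref{bounds}). They may be correlated in any way, as the steady state equations require. We denote the disorder average by $\langle\cdot\rangle$ and the lattice unit vectors by $e_n$. Define the tensor $D$ by
\begin{equation}\label{D}
\xi\cdot D\xi=\frac1{\langle\gamma\rangle}\inf_\phi\Big\langle\sum_{n=1}^dk_{0e_n}(\xi_n+\phi_{e_n}-\phi_0)^2\Big\rangle ,
\end{equation}
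where $\phi$ runs over bounded stationary fields. Let $\mathcal G_t(i)=(4\pi t)^{-d/2}(\det D)^{-1/2}\exp(-i\cdot D^{-1}i/4t)$.

We use known results on the random walk $U_t$: the Gaussian bounds of Delmotte \cite{delmotte}, and the local limit theorem \cite{barlow,andres} with covariance given by Eq.~(\ref{D}) \cite{biskup}. Together they state that almost surely, for $t\ge1$ and every fixed $l$,
\begin{equation}\label{llt}
\|U_tg\|\le Ct^{-d/2}\|g\|_1,\qquad
\lim_{t\to\infty}t^{d/2}\sup_i\Big|\frac{U_t(i,l)}{\gamma_l}-\frac{\mathcal G_t(i)}{\langle\gamma\rangle}\Big|=0 .
\end{equation}
Ref.~\cite{andres} treats $d\ge2$. The case $d=1$ follows by stacking copies of the chain with vertical couplings $\gamma_i$, which makes the two-dimensional propagator factorize.

{\bf Theorem 3.} {\it There is $\epsilon_0>0$ such that, for almost every realization of the lattice, every local disturbance with $\|x(0)\|\le\epsilon_0$ obeys
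\begin{equation}\label{gauss}
\alpha_i(t)=\frac M{\langle\gamma\rangle}\,\mathcal G_t(i)+o(t^{-d/2}),
\end{equation}
uniformly in $i$.}

{\it Proof.} Let $n(t)=\sup_{s\ge t}\|x(s)\|\le C\epsilon_0$. For small $\epsilon_0$ we may restart Theorem 1 at the times $t/4$ and $t/2$. This gives
\begin{equation}\label{restart}
\|\alpha(t)-U_{t/2}\alpha(t/2)\|+\|\nu(t)\|\le C\,[n(t/4)+\rho(t/2)+r(t/4)]\;n(t/4).
\end{equation}
For small $\epsilon_0$ and large $t$, the coefficient of the last factor is below $4^{-d}$. By Eq.~(\ref{follow}), $\|\alpha\|_1$ is bounded, so Eq.~(\ref{llt}) gives $\|U_{t/2}\alpha(t/2)\|=O(t^{-d/2})$. Hence $n(t)\le O(t^{-d/2})+4^{-d}n(t/4)$, and iteration gives $n(t)=O(t^{-d/2})$. The right side of Eq.~(\ref{restart}) is therefore $o(t^{-d/2})$. By Eqs.~(\ref{scatter}) and (\ref{llt}), $U_{t/2}\alpha(t/2)=U_t\mu+o(t^{-d/2})$. Finally, multiply the limit in Eq.~(\ref{llt}) by $\gamma_l\mu_l$ and sum over $l$, using dominated convergence. $\square$

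The tensor $D$ does not contain the inertia. For lines in direction $n$ it obeys $\langle1/k\rangle^{-1}\le\langle\gamma\rangle D_{nn}\le\langle k\rangle$, so it never vanishes. In the periodic grid of Ref.~\cite{kettemann} it reduces to the value $v^2/(2\Gamma)$ found there, where $v$ is the wave velocity. In a chain the lower bound is exact. With line length $a$ and steady power flows $F_{ij}=K_{ij}\sin\theta_{ij}$,
\begin{equation}\label{chain}
D=\frac{a^2}{\langle\gamma\rangle\,\big\langle(K^2-F^2)^{-1/2}\big\rangle}.
\end{equation}

Consider a chain with uniform inertia and damping, and independent couplings $k_{ij}$ with a smooth density. All its eigenmodes of nonzero frequency are exponentially localized \cite{delyon}. Nevertheless Eq.~(\ref{gauss}) holds, with the same power law as in the periodic chain. The exponential decay derived in Ref.~\cite{kettemann} is correct for the linearized equation started in a single localized eigenmode. But such a mode is orthogonal to the uniform mode and has $M=0$. A disturbance with $M\ne0$ excites modes of arbitrarily low frequency, and these dominate at long times.

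\medskip
{\it Tree grids.---}
The growth condition cannot be dropped. Take the infinite tree in which each node has $q+1\ge3$ neighbors, with $P_i=0$, $\theta_{ij}=0$ and uniform $m$, $\gamma$, $K$. Assign integer heights $n_i$ such that each node has one neighbor at height $n_i-1$ and $q$ neighbors at height $n_i+1$. States that depend only on $n_i$ modulo an integer $\ell$ form a finite-dimensional invariant subspace of Eq.~(\ref{swing}). In it, the mode $e^{i\kappa n+zt}$ with $\kappa=2\pi/\ell$ satisfies
\[
mz^2+\gamma z+K(q+1-qe^{i\kappa}-e^{-i\kappa})=0 .
\]
Expanding the small root for large $\ell$ gives
\[
{\rm Re}\,z=\frac{K\kappa^2}{2\gamma^3}\big[2mK(q-1)^2-\gamma^2(q+1)\big]+O(\kappa^3).
\]
If $2mK(q-1)^2>\gamma^2(q+1)$, the synchronous state is therefore unstable in this subspace. Disturbances of arbitrarily small amplitude then reach a fixed amplitude. By the exhaustion argument after Theorem 1, the same happens on sufficiently large finite trees. No size-independent bound of the form (\ref{stab}) holds, although each finite tree is linearly stable. Signals from the many outer nodes converge on the few inner ones, and the reduced equations are those of a directed ring. A related loss of stability is known for second-order consensus on directed rings \cite{tegling}.

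\medskip
{\it Conclusions.---}
In every grid that satisfies the bounds (\ref{bounds}) and the growth condition (\ref{growth}), small disturbances of the nonlinear swing equations follow the diffusion equation of the grid. This extends the diffusive spreading of Ref.~\cite{kettemann} from periodic to disordered grids, and it changes two of the conclusions drawn there. Localization of the eigenmodes does not make a disturbance that carries net energy decay exponentially. It is also not needed for stability, because small simultaneous disturbances cannot add up to more than a fixed multiple of their initial amplitude. Such accumulation does occur on weakly damped trees. The growth exponent $\zeta=1$ is thus the threshold, while subexponential growth that violates Eq.~(\ref{growth}) remains undecided.

We have not evaluated $\epsilon_0$ and $C$ numerically, and our bounds deteriorate for weak damping and for lines close to their capacity. The diffusive regime requires a grid larger than the distance that a wave travels in one damping time, so it is most relevant at low inertia \cite{tamrakar}. Line losses, voltage dynamics and persistent power fluctuations are not covered by our proofs.

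\end{document}
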